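\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of Johnson optimality]{A short proof of Johnson optimality and uniqueness\\ for distance ratio $1:\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bu, Lee, Sheng, Tsai, Yi and Yu proved that for $d\ge9$ a two-distance set in $\R^d$ with distance ratio $1:\sqrt2$ has at most $\binom{d+1}2$ points, and that the Johnson configuration is the only full-dimensional extremal set. We give a short proof from one quadratic identity and the classification of root lattices. It needs no intersection theorems, and it gives more: every such set of affine dimension $d\ge9$ with more than $\binom d2+6$ points is similar to a subset of the Johnson configuration.
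\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\{2,4\}$-set} is a finite subset of a Euclidean space in which distinct points have squared distance $2$ or $4$. Its \emph{dimension} is that of its affine hull. Two points are \emph{adjacent} if their squared distance is $2$, and the words \emph{edge}, \emph{neighbour} and \emph{connected} refer to this graph. For $d\ge3$, the Johnson configuration
\[
J_d=\{e_i+e_j:1\le i<j\le d+1\}\subset\R^{d+1}
\]
is a $\{2,4\}$-set of dimension $d$ with $\binom{d+1}2$ points. Each point has $2(d-1)$ neighbours, and the squared circumradius in the affine hull is $2-4/(d+1)$.

\begin{theorem}[Bu, Lee, Sheng, Tsai, Yi and Yu \cite{Bu}]\label{thm:main}
Let $d\ge9$, and let $X\subset\R^d$ be a two-distance set with distance ratio $1:\sqrt2$. Then $|X|\le\binom{d+1}2$, and $J_d$ attains this bound. If equality holds and $X$ has dimension $d$, then $X$ is similar to $J_d$. For $d\ge10$, equality forces $X$ to have dimension $d$.
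\end{theorem}

For $d=9$ the dimension hypothesis is needed, because Lison\v ek \cite{Lisonek} found a $\{2,4\}$-set of dimension $8$ with $45$ points. We deduce Theorem~\ref{thm:main} from the following stability theorem.

\begin{theorem}\label{thm:stable}
A $\{2,4\}$-set of dimension $d\ge9$ is congruent to a subset of $J_d$ or has at most $\binom d2+6$ points.
\end{theorem}

This is sharp up to the additive constant. The set $\{0\}\cup J_{d-1}\subset\R^d$ has dimension $d$ and $\binom d2+1$ points, and it does not embed in $J_d$ because the origin has too many neighbours.

\subsection*{Previous work}
To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is that of \cite{Bu}. For connected sets it uses the classification of root systems, the Ahlswede--Khachatrian complete intersection theorem, Katona's shadow theorem and the Erd\H os--Ko--Rado theorem. For disconnected sets it builds a quadratic form from the circumcentres of all components and analyses its sign patterns. A separate irrationality argument excludes spherical $44$-point sets in $\R^8$. The proof also quotes the bounds of Delsarte--Goethals--Seidel, Musin and Bannai--Bannai--Stanton. Yi \cite{Yi} observed that it yields a weak form of stability: a \emph{connected} $\{2,4\}$-set of dimension $d\ge9$ with at least $\binom{d+1}2-1$ points embeds in $J_d$.

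\subsection*{What is new}
Theorem~\ref{thm:stable} is new, and so are the following simplifications.
\begin{enumerate}
\item All three intersection theorems are replaced by one short dimension count in the cube (Lemma~\ref{lem:cube}), which serves both lattices $A_d$ and $D_d$. It comes from the same identity as the two classical bounds we need.
\item The disconnected case uses only a splitting into two parts. The quadratic form and its sign analysis disappear. So does the special argument in $\R^8$: in the critical case we add an apex to the larger part, which makes it connected.
\item For reducible lattices, the optimization over two parameters is replaced by a direct estimate.
\end{enumerate}
From \cite{Bu} we keep the division by connectivity and by lattice type, the elementary observations on integer coordinates, and the row--column count \eqref{eq:count}.

The only external result used is the following textbook theorem, on which \cite{Bu} also relies.

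\medskip
\noindent\textbf{Classification of root lattices} (Witt; see \cite[\S1.4]{Ebeling}).
\emph{A positive definite integral lattice generated by vectors of squared norm $2$ is an orthogonal direct sum of lattices isometric to}
\[
A_n=\Bigl\{x\in\Z^{n+1}:\sum x_i=0\Bigr\},\qquad
D_n=\Bigl\{x\in\Z^n:\sum x_i\in2\Z\Bigr\},\qquad E_6,\quad E_7,\quad E_8,
\]
\emph{where the subscript is the rank.}

\section{One identity}

Let $X\subset\R^n$ be a $\{2,4\}$-set. For a function $f\colon X\to\R$ put
\[
m=\sum_{x\in X}f(x)\,x,\qquad
M=\sum_{x\in X}f(x)\,xx^T,\qquad
w=\sum_{x\in X}f(x)\nm x^2x,
\]
and write $\nm M^2=\sum_{i,j}M_{ij}^2$. On $X\times X$, the polynomial $(\nm{x-y}^2-2)(\nm{x-y}^2-4)$ equals $8$ on the diagonal and $0$ elsewhere. Up to terms that depend on at most one of $x$ and $y$, it expands to
\[
4\ip xy^2+2\nm x^2\nm y^2+12\ip xy-4\bigl(\nm x^2+\nm y^2\bigr)\ip xy .
\]
Multiply by $f(x)f(y)/2$ and sum over $X\times X$. \emph{If $\sum f(x)=0$}, the omitted terms contribute nothing, and we get
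\begin{equation}\label{eq:id}
4\sum f(x)^2=2\nm M^2+(\tr M)^2+6\nm m^2-4\ip wm .
\end{equation}
If in addition $\nm x^2=t$ for all $x\in X$, then $\tr M=0$ and $w=tm$, so
\begin{equation}\label{eq:sph}
2\sum f(x)^2=\nm M^2-(2t-3)\nm m^2 .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $X\subset\R^n$ be a $\{2,4\}$-set.
\begin{enumerate}
\item[(a)] $|X|\le\binom{n+2}2$.
\item[(b)] If $X$ lies on a sphere in $\R^n$ of squared radius $t\ge\frac32$, then $|X|\le\binom{n+1}2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The conditions $\sum f(x)=0$, $m=0$ and $M=0$ are $\binom{n+2}2$ homogeneous linear equations in the $|X|$ values of $f$. By \eqref{eq:id} they force $f=0$.

(b) Put the origin at the centre. The condition $M=0$ consists of $\binom{n+1}2$ equations. It gives $t\sum f(x)=\tr M=0$, and then \eqref{eq:sph} forces $f=0$.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $n\ge6$, and let $X\subset\{\pm\frac12\}^n$ be a $\{2,4\}$-set.
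\begin{enumerate}
\item[(a)] $|X|\le\binom n2+1$.
\item[(b)] If all points of $X$ have the same coordinate sum $\sigma$, and $|\sigma|\le\frac n2-3$, then $|X|\le\binom{n-1}2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $X\ne\emptyset$. The functions $f$ with $\sum f(x)=0$ form a space of dimension $|X|-1$. For such $f$, the matrix $M$ lies in the $\binom n2$-dimensional space $S$ of symmetric matrices with zero diagonal. With $t=n/4$, identity \eqref{eq:sph} reads
\begin{equation}\label{eq:cube}
2\sum f(x)^2=\nm M^2-\Bigl(\frac n2-3\Bigr)\nm m^2 .
\end{equation}
Hence the linear map $f\mapsto M$ is injective, which proves (a).

For (b), let $T\subset S$ consist of the matrices with off-diagonal entries $u_i+u_j$ for some $u\in\R^n$. These entries determine $u$, so $\dim T=n$. Suppose that $M\in T$, and let $\one$ be the all-ones vector. We have $M\one=\sigma m$ and $\one^TM\one=\sigma^2\sum f(x)=0$. The second equation gives $\sum u_i=0$, and the first then gives $(n-2)u=\sigma m$. Therefore
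\[
\nm M^2=\sum_{i\ne j}(u_i+u_j)^2=2(n-2)\nm u^2
=\frac{2\sigma^2}{n-2}\,\nm m^2\le\Bigl(\frac n2-3\Bigr)\nm m^2,
\]
because $2|\sigma|\le n-2$ and $|\sigma|\le\frac n2-3$. By \eqref{eq:cube}, $f=0$. So $f\mapsto M$ is injective even modulo $T$, and $|X|\le\binom n2-n+1=\binom{n-1}2$.
\end{proof}

The bounds in these two lemmas are known. Lemma~\ref{lem:basic}(a) is due to Blokhuis \cite{Blokhuis} and Bannai, Bannai and Stanton \cite{BBS}, and Lemma~\ref{lem:basic}(b) to Musin \cite{Musin}. For Lemma~\ref{lem:cube}(a) see Barg and Musin \cite{BargMusin}; part (b) also follows from the complete intersection theorem. Our proofs are an explicit form of the inertia argument for few-distance sets, as used by Nozaki \cite{Nozaki} and by Petrov and Pohoata \cite{PP}.

\section{Connected sets}

\begin{proposition}\label{prop:conn}
A connected $\{2,4\}$-set $X$ of dimension $d\ge9$ is congruent to a subset of $J_d$ or has at most $\binom d2+3$ points.
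\end{proposition}

\begin{proof}
Translate so that $0\in X$, and let $L$ be the group generated by $X$. For $x,y\in X$, the numbers $\nm x^2$ and $2\ip xy=\nm x^2+\nm y^2-\nm{x-y}^2$ are even integers. Thus $L$ is an integral lattice of rank $d$ in which all squared norms are even. By connectivity, $L$ is generated by differences of adjacent points, and these have squared norm $2$. Since $d\ge9$, the classification shows that $L$ is $A_d$, or $D_d$, or an orthogonal sum of two nonzero lattices.

In the first two cases $X$ has integer coordinates. Call the coordinate $i$ \emph{wide} if $x_i-y_i\ge2$ for some $x,y\in X$. As $\nm{x-y}^2\le4$, this forces $x-y=2e_i$. A coordinate that is not wide takes its values in $\{\pm\frac12\}$ after a translation.

\medskip\noindent
\emph{Case $L=A_d$.}
No coordinate is wide, since $2e_i\notin A_d$. So we may translate $X$ into $\{\pm\frac12\}^n$, where $n=d+1$. The coordinate sum is constant on $X$, so all points have the same number $k$ of positive coordinates. Replacing $X$ by $-X$ if necessary, assume $k\le n/2$. If $k\le1$, then $|X|\le d+1$. If $k=2$, then $X+\frac12\one\subset J_d$. If $k\ge3$, then Lemma~\ref{lem:cube}(b) with $\sigma=k-n/2$ gives $|X|\le\binom d2$.

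\medskip\noindent
\emph{Case $L=D_d$.}
Suppose that $x,y\in X$ and $x-y=2e_i$. Every other point $z\in X$ satisfies
\[
4(z_i-y_i-1)=\nm{z-y}^2-\nm{z-x}^2\in\{0,\pm2\},
\]
so $z_i=y_i+1$. Thus a wide coordinate becomes constant when two points are deleted. Let $r$ be the number of coordinates that are not wide. After deleting at most $2(d-r)$ points, we are left with a set congruent to a subset of $\{\pm\frac12\}^{\max(r,6)}$. Apply Lemma~\ref{lem:cube}(a). If $r\ge6$, then $|X|\le2(d-r)+\binom r2+1\le\binom d2+1$. If $r<6$, then $|X|\le2d+16\le\binom d2$.

\medskip\noindent
\emph{Case $L=L_1\perp L_2$, with ranks $a,b\ge1$ and $a+b=d$.}
Write points of $X$ as pairs $(u,v)$, and let $U\subset L_1$ and $V\subset L_2$ be the two projections of $X$. Both are $\{2,4\}$-sets with at least two points. If two points $(u,v)$ and $(u',v')$ of $X$ differ in both entries, then
\begin{equation}\label{eq:both}
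\nm{u-u'}^2=\nm{v-v'}^2=2,
\end{equation}
since these are positive even integers with sum at most $4$.

Call a point of $U$ or $V$ \emph{heavy} if it is the projection of at least two points of $X$. Let $U$ have $p$ heavy points and $V$ have $q$. By connectivity some edge of $X$ changes $v$, and by \eqref{eq:both} it does not change $u$. So $p\ge1$, and likewise $q\ge1$. At most $pq$ points of $X$ have both entries heavy, so
\begin{equation}\label{eq:count}
|X|\le(|U|-p)+(|V|-q)+pq=|U|+|V|-1+(p-1)(q-1).
\end{equation}

A heavy point $u\in U$ is adjacent to every other $u'\in U$. Indeed, take $(u',v')\in X$, choose $(u,v)\in X$ with $v\ne v'$, and apply \eqref{eq:both}. This has three consequences, each with an analogue for $V$.
\begin{itemize}
\item The heavy points form a regular simplex, so $p-1\le a$.
\item If $u$ is heavy, then $U\setminus\{u\}$ lies on a sphere of squared radius $2$ in $\R^a$. By Lemma~\ref{lem:basic}(b), $|U|\le\binom{a+1}2+1$.
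\item If $u\ne u'$ are heavy, then $U\setminus\{u,u'\}$ lies in their bisecting hyperplane, on a sphere of squared radius $\frac32$ about their midpoint. By Lemma~\ref{lem:basic}(b), $|U|\le\binom a2+2$ whenever $p\ge2$.
\end{itemize}
If $p,q\ge2$, then \eqref{eq:count} gives
\[
|X|\le\binom a2+\binom b2+3+ab=\binom d2+3 .
\]
Otherwise $(p-1)(q-1)=0$, and since $ab\ge d-1$ it gives
\[
|X|\le\binom{a+1}2+\binom{b+1}2+1=\binom{d+1}2-ab+1\le\binom d2+2 . \qedhere
\]
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $X\subset\R^d$ be a $\{2,4\}$-set of dimension $d\ge9$. By Proposition~\ref{prop:conn} we may assume that $X$ is disconnected. Split it into nonempty parts $Y$ and $Z$ with no edges between them. If possible, choose the splitting so that both parts have at least two points. Name the parts so that $\dim Y\le\dim Z=:b$.

All squared distances between $Y$ and $Z$ equal $4$. Hence, for $y,y'\in Y$ and $z,z'\in Z$,
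\[
2\ip{y-y'}{z-z'}=\nm{y-z'}^2+\nm{y'-z}^2-\nm{y-z}^2-\nm{y'-z'}^2=0,
\]
and so $\dim Y\le d-b$. (This orthogonality is standard; see \cite{Blokhuis,Bu}.) Each part lies on a sphere centred at any point of the other part, so a part of dimension at most $1$ has at most two points. Since $|X|\ge d+1>4$, it follows that $b\ge2$.

\medskip\noindent
\emph{Case $b\le d-2$.}
Lemma~\ref{lem:basic}(a), applied to each part, gives
\[
|X|\le\binom{d-b+2}2+\binom{b+2}2=\binom d2+6-(b-2)(d-b-2)\le\binom d2+6 .
\]

\medskip\noindent
\emph{Case $b=d-1$.}
Here $|Y|\le2$, so it suffices to show $|Z|\le\binom d2+2$. Within its affine hull, $Z$ lies on a sphere with some centre $c$ and squared radius $t$. If $t\ge\frac32$, then $|Z|\le\binom d2$ by Lemma~\ref{lem:basic}(b).

If $t<\frac32$, let $\nu$ be a unit normal to the affine hull of $Z$, and consider the apex $z^*=c+\sqrt{2-t}\,\nu$. It is at squared distance $2$ from every point of $Z$. Thus $Z\cup\{z^*\}$ is a connected $\{2,4\}$-set of dimension $d$. By Proposition~\ref{prop:conn}, either $|Z|\le\binom d2+2$, or $Z\cup\{z^*\}$ embeds in $J_d$. In the latter case $Z$ consists of neighbours of one point of $J_d$, so $|Z|\le2(d-1)\le\binom d2$.

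\medskip\noindent
\emph{Case $b=d$.}
Here $Y$ is a single point. The set $Z$ is connected. Otherwise it would split into nonempty parts $Z_1,Z_2$ with no edges between them and $|Z_2|\ge2$, and the splitting $(Y\cup Z_1,Z_2)$ would contradict our choice. The unique sphere in $\R^d$ through $Z$ is centred at the point of $Y$ and has squared radius $4$. A $d$-dimensional subset of $J_d$ has squared circumradius less than $2$, so $Z$ does not embed in $J_d$. Proposition~\ref{prop:conn} now gives $|X|=|Z|+1\le\binom d2+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale $X$ to a $\{2,4\}$-set, and let $r\le d$ be its dimension. If $r\le8$, Lemma~\ref{lem:basic}(a) gives $|X|\le45\le\binom{d+1}2$, and the second inequality is strict for $d\ge10$.

If $r\ge9$, then $\binom r2+6<\binom{r+1}2=|J_r|$. Theorem~\ref{thm:stable} therefore gives
\[
|X|\le\binom{r+1}2\le\binom{d+1}2,
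\]
with equality throughout only if $r=d$ and $X$ is congruent to $J_d$. Finally, $J_d$ has dimension $d$ and attains the bound.
\end{proof}

\end{document}
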